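\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Chromatic symmetric functions via the action of $S_n$ on colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pawlowski's theorem that the chromatic symmetric
function of an edge 2-colorable hyperforest is Schur positive. Letting
permutations act on colorings, we write each Schur coefficient as a sum of
squares. The only combinatorial step is the observation that a forest without
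leaves has no edges, and the only result quoted is the Frobenius character
formula. The same identity proves Pawlowski's theorem on wedge sums of pointed
Schur positive graphs, and shows that line graphs of forests are Schur positive.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a hypergraph on $[n]=\{1,\ldots,n\}$, that is, a collection $E(G)$ of
nonempty subsets of $[n]$ called edges. Any map $\kappa:[n]\to\NN$ is a
\emph{coloring}, and its weight is
$x_\kappa=x_{\kappa(1)}\cdots x_{\kappa(n)}$. We call $\kappa$ \emph{proper} when
it is nonconstant on each edge having two or more vertices.

\begin{defn}[\cite{stanley1,stanley2}]
The sum $X_G$ of the weights of all proper colorings is the \emph{chromatic
symmetric function} of $G$. We call $G$ \emph{Schur positive} when $X_G$ is a
nonnegative combination of the Schur functions $s_\lambda$.
\end{defn}

Among graphs, the incomparability graphs of $(\mathbf 3+\mathbf 1)$-free posets
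are Schur positive by a theorem of Gasharov \cite{gasharov}, and Hikita
\cite{hikita} has shown that they are even $e$-positive. For hypergraphs, Taylor
\cite{taylor-hypertrees} conjectured Schur positivity when the edges are
intervals, any two of which share at most one vertex. The conjecture arose in his
work on formal group laws \cite{taylor-fgl}, and Pawlowski \cite{pawlowski}
settled it in a more general form.

The \emph{incidence graph} of $G$ is the bipartite graph joining $v\in[n]$ to
$e\in E(G)$ when $v\in e$. If it is a forest, which is to say that $G$ has no
cycles, then $G$ is a \emph{hyperforest}. If the edges can be painted red and blue
so that distinct edges of one color are disjoint, then $G$ is \emph{edge
2-colorable}. Taylor's hypergraphs have both properties, once their singleton
edges are discarded.

\begin{thm}[{\cite[Theorem 2.30]{pawlowski}}; cf.\ Corollary~\ref{cor:main}]
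\label{thm:main}
If $G$ is a hyperforest and is edge 2-colorable, then $X_G$ is Schur positive.
\end{thm}

Our purpose is to prove this more simply. The tool is the following fact
(Lemma~\ref{lem:diagonal}): \emph{if we visit each edge of a hyperforest once,
permuting the colors on it, and end with the coloring we started from, then no
step changed the coloring.} From it we read off the formula
\begin{equation}\label{eq:intro}
X_G=\sum_{\lambda\vdash n}
\Bigl\|\rho_\lambda\Bigl(\,\prod_{e\text{ red}}\frac{1-c_e}{\sqrt2}
\prod_{e\text{ blue}}\frac{1-c_e^{-1}}{\sqrt2}\Bigr)\Bigr\|^2 s_\lambda .
\end{equation}
Here singleton edges are omitted, $c_e$ is any cycle through all the vertices of
$e$, the $\rho_\lambda$ are the irreducible unitary representations of $S_n$, and
$\|M\|^2=\sum_{i,j}|M_{ij}|^2$.

\begin{ex}
For the path with edges $\{1,2\}$ and $\{2,3\}$, the element in \eqref{eq:intro}
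is $\frac12(1-(1\,2))(1-(2\,3))$. It acts by $0$ in the trivial representation and
by $2$ in the sign representation. In the two-dimensional representation it is
twice a product of orthogonal projections onto lines meeting at $60^\circ$, so its
squared norm is $4\cos^2 60^\circ=1$. Hence $X_G=s_{21}+4s_{111}$.
\end{ex}

The closest earlier argument is Pawlowski's, and it is the only other proof of
Theorem~\ref{thm:main} that we know. We take from it the idea of attaching a
positive element of $\CC[S_n]$ to each edge and multiplying these in two batches.
Our element for $e$ is $1-\frac12(c_e+c_e^{-1})$, which is suggested in
\cite[Remark 2.29]{pawlowski}. Both proofs use the Frobenius formula.

The difference lies in how this product is tied to $X_G$. Pawlowski extends a
lemma of D\'enes \cite{denes} to hypertrees, by an induction that removes a leaf
from a product of cycles. He then expands the product over all sets of edges and
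matches the resulting cycle types with Stanley's power sum expansion of $X_G$. We
need neither the induction nor the two expansions: as a matrix indexed by
colorings, the product has the indicator function of the proper colorings as its
diagonal. Writing each factor as $a^*a$ also removes his appeals to the
Murnaghan--Nakayama rule and to a theorem on eigenvalues of products.

The proof of Theorem~\ref{thm:main} is complete at the end of
\S\ref{subsec:two}. The remainder of the paper applies the same identity with
other elements in place of $1-c_e$. In \S\ref{subsec:line} this gives the Schur
positivity of line graphs of forests, and in Section~\ref{sec:pointed} it gives the
other main result of \cite{pawlowski}, on wedge sums.

\section{Operators on colorings}

\subsection{Hyperforests}

Consider the complex inner product space having the colorings of $[n]$ as an
orthonormal basis, with $(\cdot,\cdot)$ linear in the first argument. The group
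$S_n$ permutes this basis by $\sigma\kappa=\kappa\circ\sigma^{-1}$; this is Schur's
action on tensor space. For $\alpha=\sum_\sigma z_\sigma\sigma\in\CC[S_n]$, put
$\alpha^*=\sum_\sigma\overline{z_\sigma}\,\sigma^{-1}$. In any unitary
representation, this one included, $\alpha^*$ acts as the adjoint of $\alpha$.

We quote the Frobenius formula
$p_{\cyc(\sigma)}=\sum_{\lambda\vdash n}\tr\rho_\lambda(\sigma)\,s_\lambda$
\cite[I.7]{macdonald}, where $\cyc(\sigma)$ is the cycle type. Its left side is the
sum of $x_\kappa$ over the colorings fixed by $\sigma$, so by linearity
\begin{equation}\label{eq:frobenius}
\sum_\kappa(\alpha\kappa,\kappa)\,x_\kappa
=\sum_{\lambda\vdash n}\tr\rho_\lambda(\alpha)\,s_\lambda
\qquad\text{for all }\alpha\in\CC[S_n].
\end{equation}

For $e\subseteq[n]$, let $S_e$ be the group of permutations fixing every vertex
outside $e$.

\begin{lem}\label{lem:diagonal}
Let $e_1,\ldots,e_m$ be the edges of a hyperforest, in any order, and let
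$\alpha_i\in\CC[S_{e_i}]$. Then for every coloring $\kappa$,
\[
(\alpha_m\cdots\alpha_1\kappa,\kappa)=\prod_{i=1}^m(\alpha_i\kappa,\kappa).
\]
\end{lem}

\begin{proof}
By linearity we may assume that each $\alpha_i$ is a permutation. The claim is then
that the product fixes $\kappa$ if and only if every factor does, and the ``if''
part is clear. So let $\kappa_0=\kappa$ and $\kappa_i=\alpha_i\kappa_{i-1}$, and
suppose $\kappa_m=\kappa_0$.

Join $v$ to $e_i$ whenever $\kappa_i(v)\neq\kappa_{i-1}(v)$. This can only happen
for $v\in e_i$, so we obtain a subgraph of the incidence graph, hence a forest. No
$v$ has degree one, because $v$ ends with the color it started with. No $e_i$ has
degree one, because $\alpha_i$ preserves the number of vertices of each color. A
finite forest without leaves has no edges, so $\kappa_i=\kappa$ for all $i$.
\end{proof}

\subsection{Edge 2-colorable hyperforests}\label{subsec:two}

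\begin{thm}\label{thm:squares}
Let $G$ be a hyperforest whose red edges are pairwise disjoint, as are its
remaining, blue, edges. Choose any $a_e\in\CC[S_e]$ for each edge, and set
$R=\prod_{e\text{ red}}a_e$ and $B=\prod_{e\text{ blue}}a_e$. Then
\begin{equation}\label{eq:squares}
\sum_\kappa x_\kappa\prod_{e\in E(G)}\|a_e\kappa\|^2
=\sum_{\lambda\vdash n}\|\rho_\lambda(RB^*)\|^2\,s_\lambda .
\end{equation}
\end{thm}

\begin{proof}
Permutations of disjoint sets commute, so $R^*R=\prod_{e\text{ red}}a_e^*a_e$ and
$B^*B=\prod_{e\text{ blue}}a_e^*a_e$. Lemma~\ref{lem:diagonal}, applied to the
elements $a_e^*a_e$, gives
\[
\prod_{e}\|a_e\kappa\|^2=(R^*RB^*B\kappa,\kappa).
\]
By \eqref{eq:frobenius}, the coefficient of $s_\lambda$ on the left of
\eqref{eq:squares} is therefore
\[
\tr\rho_\lambda(R^*RB^*B)=\tr\rho_\lambda(BR^*RB^*)=\|\rho_\lambda(RB^*)\|^2.
\qedhere
\]
\end{proof}

\begin{cor}\label{cor:main}
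Formula \eqref{eq:intro} holds for every edge 2-colorable hyperforest $G$. In
particular, $G$ is Schur positive.
\end{cor}

\begin{proof}
Take $a_e=1$ if $|e|=1$, and $a_e=(1-c_e)/\sqrt2$ otherwise. In the second case
$\|a_e\kappa\|^2=\frac12\|\kappa-c_e\kappa\|^2$ is $0$ if $\kappa$ is constant on
$e$, and $1$ if it is not. So the left side of \eqref{eq:squares} is $X_G$.
\end{proof}

\begin{rem}
Lemma~\ref{lem:diagonal} needs no edge coloring. Taking $\alpha_i=1-c_{e_i}$ and
applying \eqref{eq:frobenius} shows that for any hyperforest without singleton
edges, the coefficient of $s_\lambda$ in $X_G$ is
$\tr\rho_\lambda\bigl(\prod_e(1-c_e)\bigr)$, whatever the order of the factors.
Averaging over the choices of the $c_e$ recovers \cite[Lemma 2.26]{pawlowski}.
\end{rem}

\subsection{Line graphs}\label{subsec:line}

The \emph{line graph} $L(T)$ of a graph $T$ has the edges of $T$ as its vertices,
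two being adjacent when they share an endpoint.

\begin{cor}\label{cor:line}
The line graph of a forest is Schur positive.
\end{cor}

\begin{proof}
Given a forest $T$, let $G$ be the hypergraph on $E(T)$ with one edge for each
vertex $u$ of degree at least two, consisting of the edges of $T$ at $u$. The
incidence graph of $G$ is contained in the subdivision of $T$, so $G$ is a
hyperforest. A bipartition of $T$ gives an edge 2-coloring of $G$.

Take $a_e=(|e|!)^{-1/2}\sum_{\sigma\in S_e}\sgn(\sigma)\sigma$. If $\kappa$ is
injective on $e$, the colorings $\sigma\kappa$ are distinct and
$\|a_e\kappa\|=1$. Otherwise a transposition in $S_e$ fixes $\kappa$, and
$a_e\kappa=0$. So the left side of \eqref{eq:squares} is $X_{L(T)}$.
\end{proof}

This includes the generalized nets of Shelburne and van Willigenburg \cite{nets},
which are the line graphs of spiders with legs of length at most two. We are not
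aware of an earlier statement for all forests. The corollary does not extend to all
line graphs \cite{matherne-morales,prajapati}.

\section{Pointed chromatic symmetric functions}\label{sec:pointed}

We first recall the definitions from \cite[\S3]{pawlowski}. Fix $v\in[n]$. If $\pi$
is a set partition of $[n]$ in which the block of $v$ has size $k$, let $p^v_\pi$ be
$t^{k-1}$ times the product of the power sums $p_{|C|}$ over the other blocks $C$.

\begin{defn}
For a graph $G$ on $[n]$, the \emph{pointed chromatic symmetric function} is
$X_{G,v}=\sum_{S\subseteq E(G)}(-1)^{|S|}p^v_{\pi(S)}$, where $\pi(S)$ is the
partition into components of $([n],S)$.
\end{defn}

Let $\phi_v$ be the linear map on $\CC[S_n]$ taking $\sigma$ to $p^v_\pi$, where
$\pi$ is the partition into cycles of $\sigma$. For $\lambda\vdash n$, let
$\epsilon_\lambda$ be the central idempotent of $\CC[S_n]$ belonging to
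$\rho_\lambda$. For $\mu\vdash n-1$, define $\epsilon_\mu$ likewise in the group
algebra of the stabilizer of $v$.

\begin{defn}[\cite{strahov}]
The \emph{pointed Schur functions} of degree $n-1$ are, up to positive scalars, the
$\phi_v(\epsilon_\mu\epsilon_\lambda)$ with $\mu$ obtained by removing a box from
$\lambda\vdash n$. A nonnegative combination of them is \emph{pointed Schur
positive}.
\end{defn}

\begin{thm}[{\cite[Theorem 3.13]{pawlowski}}]
Let the graphs $G$ and $H$ have exactly one vertex $v$ in common, and let $G\vee H$
be their union. Then $G\vee H$ is Schur positive provided that both $X_{G,v}$ and
$X_{H,v}$ are pointed Schur positive.
\end{thm}

\begin{proof}
Write $X_{G,v}=\sum z_{\lambda\mu}\,\phi_v(\epsilon_\mu\epsilon_\lambda)$ with
$z_{\lambda\mu}\ge0$. The $\epsilon_\lambda$ are self-adjoint orthogonal idempotents,
as are the $\epsilon_\mu$, and the two families commute. Hence
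$X_{G,v}=\phi_v(a^*a)$, where
$a=\sum\sqrt{z_{\lambda\mu}}\,\epsilon_\mu\epsilon_\lambda\in\CC[S_{V(G)}]$.

Fix a color $j$. The colorings of $G$ with $\kappa(v)=j$ that are constant on the
blocks of $\pi$ have total weight $x_j\,p^v_\pi|_{t=x_j}$. Therefore
\begin{equation}\label{eq:pointed}
\sum_{\kappa(v)=j}\|a\kappa\|^2x_\kappa
= x_j\,X_{G,v}\big|_{t=x_j}
= \sum_{\substack{\kappa(v)=j\\ \kappa\text{ proper}}}x_\kappa ,
\end{equation}
the first equality by linearity in $a^*a$ and the second by inclusion--exclusion on
monochromatic edges (cf.\ \cite[\S5.1]{loehr-warrington}). The same holds for $H$
with some $b\in\CC[S_{V(H)}]$.

A coloring of $G\vee H$ is a pair of colorings of $G$ and $H$ that agree at $v$, and
it is proper when both are. Moreover $\|a\kappa\|$ depends only on the first of the
pair and $\|b\kappa\|$ only on the second. So multiplying the two instances of
\eqref{eq:pointed}, dividing by $x_j$ and summing over $j$ gives
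\[
\sum_\kappa\|a\kappa\|^2\|b\kappa\|^2x_\kappa=X_{G\vee H}.
\]
If $G\vee H$ is a single vertex there is nothing to prove. Otherwise, apply
Theorem~\ref{thm:squares} to the hyperforest with red edge $V(G)$ and blue edge
$V(H)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{denes}
J. D\'enes, \emph{The representation of a permutation as the product of a minimal
number of transpositions, and its connection with the theory of graphs}, Magyar Tud.
Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{4} (1959), 63--71.

\bibitem{gasharov}
V. Gasharov, \emph{Incomparability graphs of $(3+1)$-free posets are $s$-positive},
Discrete Math. \textbf{157} (1996), 193--197.

\bibitem{hikita}
T. Hikita, \emph{A proof of the Stanley--Stembridge conjecture}, arXiv:2410.12758.

\bibitem{loehr-warrington}
N. A. Loehr and G. S. Warrington, \emph{A rooted variant of Stanley's chromatic
symmetric function}, arXiv:2206.05392.

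\bibitem{macdonald}
I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford
University Press, 1995.

\bibitem{matherne-morales}
J. P. Matherne and A. H. Morales, \emph{Chromatic symmetric functions of claw-free
graphs are not Schur positive}, arXiv:2607.21508.

\bibitem{pawlowski}
B. Pawlowski, \emph{Chromatic symmetric functions via the group algebra of $S_n$},
Algebr. Comb. \textbf{5} (2022), 1--20. Statement numbers refer to arXiv:1802.05470.

\bibitem{prajapati}
J. Prajapati, \emph{A counterexample to the claw-free Schur-positivity conjecture},
arXiv:2607.26364.

\bibitem{nets}
E. Shelburne and S. van Willigenburg, \emph{Schur-positivity for generalized nets},
arXiv:2409.00943.

\bibitem{stanley1}
R. P. Stanley, \emph{A symmetric function generalization of the chromatic polynomial
of a graph}, Adv. Math. \textbf{111} (1995), 166--194.

\bibitem{stanley2}
R. P. Stanley, \emph{Graph colorings and related symmetric functions: ideas and
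applications}, Discrete Math. \textbf{193} (1998), 267--286.

\bibitem{strahov}
E. Strahov, \emph{Generalized characters of the symmetric group}, Adv. Math.
\textbf{212} (2007), 109--142.

\bibitem{taylor-fgl}
J. Taylor, \emph{Formal group laws and chromatic symmetric functions of hypergraphs},
Proceedings of FPSAC 2015, Discrete Math. Theor. Comput. Sci. Proc., 655--666.

\bibitem{taylor-hypertrees}
J. Taylor, \emph{Chromatic symmetric functions of hypertrees}, Electron. J. Combin.
\textbf{24} (2017), no.~2, Paper 2.2.

\end{thebibliography}

\end{document}
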